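\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ve}{\epsilon}
\newcommand{\vp}{\varphi}
\begin{document}

\begin{center}
{\Large\bf Second--order conformal perturbation analysis\\
of the model with three coupling constants:\\[8pt]
Critical exponents of the II--tetragonal fixed point\\ in three dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
The II--tetragonal fixed point of the $2N$--component model with isotropic,
cubic, and tetragonal interactions is studied directly in three dimensions.
Published estimates of its exponent $\nu$ for $N=2$ range from $0.57$ to
$0.72$. The expansion parameter used here is the ratio
$y=\alpha/\nu=-0.0226$ of the $XY$ model. The thermal exponents and the
smallest eigenvalue exponent are derived through order $y^2$ for arbitrary
$N$. They involve one operator product coefficient and two $N$--independent
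integrals, which are evaluated from known $XY$ data and crossing symmetry.
The formulas are checked against the two--loop $\ve$--expansion and exact
results in two dimensions. They give $\nu=0.647(4)$, $\gamma=1.269(7)$ for
$N=2$ and $\nu=0.6574(5)$, $\gamma=1.2896(9)$ for $N=3$. The estimated errors
of $\nu$ are $2.5$ and $20$ times smaller than those quoted for the resummed
four--loop $\ve$--expansion. The values lie well outside the intervals given
by that method and by the conformal bootstrap kink associated with this fixed
point.

\vspace{0.4cm}
PACS numbers: 64.60.Ak, 64.60.Fr, 11.25.Hf, 75.40.Cx

\section{Introduction}
\label{s1}

In models with several quartic couplings two fixed points may pass through
each other as the space dimensionality $D$ is lowered. If this happens near
$D=3$, series generated at $D=4$ can hardly tell the two points apart. On the
other hand, the distance between them is then a small parameter, and accurate
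knowledge of one point can be transferred to the other.

We apply this idea to the Hamiltonian
\begin{align}
H=\int d^Dx\Bigl\{&\frac12\bigl(m_0^2\vp^2+(\partial\vp)^2\bigr)
+\frac{u_0}{4!}(\vp^2)^2\nonumber\\
&+\frac1{4!}\sum_{i=1}^N\Bigl[v_0\bigl(\vp_{i1}^4+\vp_{i2}^4\bigr)
+2z_0\,\vp_{i1}^2\vp_{i2}^2\Bigr]\Bigr\},\label{H}
\end{align}
where $\vp^2=\sum_i(\vp_{i1}^2+\vp_{i2}^2)$. It was proposed for the
transitions in $NbO_2$, $TbAu_2$, $DyC_2$ ($N=2$) and in $K_2IrCl_6$, $TbD_2$,
$Nd$ ($N=3$) \cite{MK}. Two of its fixed points concern us, both in the plane
$v=z$. The Bose point has $u=0$ and consists of $N$ independent $XY$ models.
The II--tetragonal point, also called mixed, complex cubic, or $MN$, is the
stable one in $D=4-2\ve$ for $N\ge2$.

Mudrov and Varnashev \cite{MV} calculated the exponents of the II--tetragonal
point in three loops and obtained $\gamma=1.355(15)$ and $1.380(8)$ for $N=2$
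and $3$. Their four--loop analysis \cite{MV4} gave $\nu=0.715(10)$ and
$0.702(10)$. The renormalization group (RG) functions of a general scalar
theory have since been found in six loops \cite{BP}, but we know of no later
resummation of the $\ve$--series for these exponents. A kink in the conformal
bootstrap bounds \cite{St}, connected with the same fixed point by Henriksson
and Stergiou \cite{HS}, yields the very different values $\nu=0.566(6)$ and
$0.581(6)$.

The question of stability is better understood. The Bose point is stable in
$3D$ because its specific heat exponent $\alpha$ is negative \cite{Sak}, and
six--loop calculations in fixed dimension support this conclusion
\cite{PV,DHY}. Sokolov and Varnashev \cite{SV} remarked that the smallness of
$\alpha$ forces the two points to be close. Our purpose is to turn that remark
into a calculation of the exponents.

The appropriate tool is conformal perturbation theory. Its first order for
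models coupled through their energy densities is standard \cite{Cardy}.
Komargodski and Simmons-Duffin \cite{KS} formulated the second order in any
dimension and applied it to replicas of the Ising model in the limit $N\to0$.
We use their definition of the running coupling. Binder \cite{Binder} treated
coupled Ising models at large $N$ and suggested an extension to coupled $O(m)$
models. An expansion of the cubic fixed point around the Heisenberg one was
made in Ref.~\cite{RS}.

The present work adds the following.
\begin{itemize}
\item The second--order terms are reduced, for all $N$ and $2<D<4$, to a
constant known in closed form and two integrals $A$ and $B$ referring to a
single copy of the model. Only data at the physical value of $\alpha$ are
needed.
\item The integrals $A$ and $B$ are evaluated for the $3D$ $XY$ model.
\item The exponents of the II--tetragonal point are obtained in $3D$. The
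estimated accuracy of $\nu$ and $\gamma$ is $0.6\%$ for $N=2$ and better than
$0.1\%$ for $N\ge3$.
\end{itemize}
The derivation is perturbative field theory, under the assumptions stated in
Secs.~\ref{s2} and \ref{s3}. The numerical errors are estimates of truncation
effects and are not rigorous bounds.

Section~\ref{s2} contains the derivation of the RG functions. The fixed point
and its stability are treated in Sec.~\ref{s3}, and numerical results are
given in Sec.~\ref{s4}. The integrals are evaluated in Appendix~A. Independent
tests of the formulas are collected in Appendix~B.

\section{RG expansions around the Bose fixed point}
\label{s2}

For $v=z$ each pair of field components may be rotated separately. It is
convenient to replace the pairs by $m$--component vectors and to set $m=2$ at
the end. Let $E$ be the energy operator of the critical $O(m)$ model, with
dimension $\Delta$ and operator product expansion (OPE)
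\begin{equation}
E(x)E(0)=|x|^{-2\Delta}+C\,|x|^{-\Delta}E(0)+\ldots,
\qquad y\equiv D-2\Delta=\alpha/\nu .
\end{equation}
Near the point where the $N$ copies decouple, the only almost marginal
perturbation that respects the symmetry is
\begin{equation}
\delta H=\frac{g_0}{S_D}\int d^Dx\,{\cal O}(x),\qquad
{\cal O}=\sum_{i<j}E_iE_j ,
\end{equation}
where $S_D$ is the area of the unit sphere. To first order $g_0$ is a positive
multiple of $u$.

We make the usual assumptions of conformal perturbation theory. The critical
$O(m)$ model is conformally invariant, its data depend smoothly on $m$ and
$D$, and $E$ is its only non--trivial scalar singlet of dimension not exceeding
$D$. The perturbed theory is renormalizable, so that the coefficients of its RG
functions are smooth at $y=0$. We may therefore calculate at small $y>0$ and
use the result for either sign of $y$. Power divergences shift the critical
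temperature and are dropped.

The OPE gives
\begin{equation}
{\cal O}(x){\cal O}(0)\ni\frac{2b}{|x|^{2\Delta}}\,{\cal O}(0),\qquad
{\cal O}(x)E_i(0)\ni\frac1{|x|^{2\Delta}}\sum_{j\ne i}E_j(0),
\label{ope}
\end{equation}
with $b=N-2+C^2/2$. The second relation is diagonalized by the sum
$S=\sum_iE_i$, with eigenvalue $\kappa=N-1$, and by the differences
$X=E_i-E_j$, with eigenvalue $\kappa=-1$. We write $\Phi$ for either operator,
normalized to unity.

\subsection*{Running coupling}

Let $r_1=|x_2-x_3|$, $r_2=|x_1-x_3|$, $r_3=|x_1-x_2|$. We need the connected
correlators
\begin{align*}
h_{\cal O}&=\langle{\cal O}(x_1){\cal O}(x_2){\cal O}(x_3)\,
(E_1E_2)(\infty)\rangle_c,\\
h_\Phi&=\langle\Phi(x_1){\cal O}(x_2){\cal O}(x_3)\,\Phi(\infty)\rangle_c
+\mbox{two cyclic permutations}.
\end{align*}
Both are symmetric functions of the $r_k$, homogeneous of degree $-2D+2y$. For
any such function, ordering the sides of the triangle gives
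\begin{equation}
\frac1{3!\,S_D^2}\int\limits_{\max r_k<L}\!\!d^Dx_2\,d^Dx_3\,h
=\frac{L^{2y}}{2y}\,I_y[h],\qquad
I_y[h]=\frac1{S_D}\int\limits_{|x|<|x-e|<1}\!\!d^Dx\,h(0,x,e),
\label{Iy}
\end{equation}
where $e$ is a unit vector.

Near $x=0$ the last domain is a half--space. A term $f|x|^{-2\Delta}$ in $h$
therefore produces a pole:
\begin{equation}
I_y[h]=\frac f{2y}+I[h]+O(y).\label{pole}
\end{equation}
Here $I[h]$ is the finite part at $y=0$, obtained by excluding $|x|<\delta$
and discarding the powers and the logarithm of $\delta$. There are no other
poles. Indeed, the exchange of $E_i$ gives the powers $\delta^{k-D/2}$ with
integer $k$, none of which is $\delta^0$ for $2<D<4$, and the leading term of
the stress tensor averages to zero over a half--sphere. By (\ref{ope}),
$f=4b^2$ for $h_{\cal O}$ and $f=2\kappa^2+2\kappa b$ for $h_\Phi$.

Following Ref.~\cite{KS}, we expand $e^{-\delta H}$ and project each cluster
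of insertions of diameter less than $L$ onto $\cal O$. This defines the
dimensionless coupling $g$ at the scale $L$. Clusters containing one $\Phi$
define in the same way the factor $Z$ multiplying the source of $\Phi$. With
$\bar g=g_0L^y$,
\[
g=\bar g-\frac by\,\bar g^2+\frac{I_y[h_{\cal O}]}{2y}\,\bar g^3+\ldots,\qquad
Z=1-\frac\kappa y\,\bar g+\frac{I_y[h_\Phi]}{2y}\,\bar g^2+\ldots .
\]
We put $\beta=dg/d\ln L$ and $\Delta_\Phi=\Delta-d\ln Z/d\ln L$. Substitution
of $\bar g=g+bg^2/y+\ldots$ yields
\begin{align}
\beta&=yg-bg^2+\Bigl(I_y[h_{\cal O}]-\frac{2b^2}y\Bigr)g^3+O(g^4),
\label{b0}\\
\Delta_\Phi&=\Delta+\kappa g
-\Bigl(I_y[h_\Phi]-\frac{\kappa^2+\kappa b}y\Bigr)g^2+O(g^3).\label{d0}
\end{align}
The poles cancel, and the brackets equal $I[h_{\cal O}]$ and $I[h_\Phi]$ up to
$O(y)$.

In these formulas $C$ is taken at the actual value of $y$. In minimal
subtraction it is taken at $y=0$, and the unknown derivative $dC/dy$ then
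makes the second order ambiguous, as discussed in Ref.~\cite{KS}. This
derivative does not enter (\ref{b0}) and (\ref{d0}). The remaining $O(y)$
uncertainty of the brackets affects the exponents only in order $y^3$.

\subsection*{Dependence on $N$}

Put $q_k=r_k^{-\Delta}$, $p_k=q_k^2$, and
\[
W=p_1+p_2+p_3,\quad P=p_1p_2+p_2p_3+p_3p_1,\quad Q=q_1q_2q_3(q_1+q_2+q_3).
\]
In a single copy
\begin{gather*}
\langle E(x_1)E(x_2)E(x_3)\rangle=Cq_1q_2q_3,\qquad
\langle E(x_1)E(x_2)E(\infty)\rangle=Cq_3,\\
\langle E(x_1)E(x_2)E(x_3)E(\infty)\rangle=W+K .
\end{gather*}
The last equality defines the connected four--point function $K$.

Represent $E_iE_j$ by an edge $(ij)$. A term of $h_{\cal O}$ is a graph formed
by three edges and the external edge $(12)$. Since $\langle E\rangle=0$, no
vertex may have degree one. The connected graphs of this kind are a quadruple
edge, two double edges with a common vertex, a triangle with one edge doubled,
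and a square. In the triangle the external edge has two inequivalent
positions. Summing over distinct labels $k,l\ge3$ and over the assignments of
edges to points, we find
\[
\begin{array}{ll}
(12)(12)(12): & (W+K)^2-\sum_np_n^2=2P+2WK+K^2,\\[3pt]
(12)(1k)(1k)\mbox{ and }1\leftrightarrow2: &
2(N-2)\sum_np_n(W+K-p_n)=2(N-2)(2P+WK),\\[3pt]
(12)(1k)(2k): & 2(N-2)\,C^2Q,\\[3pt]
(1k)(1k)(2k)\mbox{ and }1\leftrightarrow2: & 2(N-2)\,C^2Q,\\[3pt]
(1k)(kl)(l2): & 2(N-2)(N-3)\,P .
\end{array}
\]
The terms $p_n^2$ subtracted in the first two lines are the disconnected
parts. Hence
\begin{equation}
h_{\cal O}=2(N^2-3N+3)P+4(N-2)C^2Q+2(N-1)WK+K^2.\label{hO}
\end{equation}

Next consider $\langle E_i\,{\cal O}\,{\cal O}\,E_j\rangle_c$, summed over the
three positions of $E_i$. For $i=j$ the edges are $(ik)(ik)$, and they give
$(N-1)(2P+WK)$. For $i\ne j$ they are $(ij)(ij)$ or $(ik)(kj)$, giving $C^2Q$
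and $2(N-2)P$. Thus
\begin{equation}
h_\Phi=(N-1)(2P+WK)+\kappa\bigl[C^2Q+2(N-2)P\bigr].\label{hP}
\end{equation}
The counting can be checked on the poles. The coefficients $f$ for $P$, $Q$,
$WK$, $K^2$ are $2$, $1$, $-2$, $C^4$. Together with
$\kappa^2=N-1+(N-2)\kappa$ they reproduce the two values of $f$ stated below
(\ref{pole}).

\subsection*{Two exact integrals}

If $R=\max r_k$ in the cutoff of (\ref{Iy}) is replaced by another length
$\ell$, the integrand of $I_y$ acquires the factor $(R/\ell)^{2y}$. This
changes $I_y$ by $O(y)$, provided $h\ln(R/\ell)$ is integrable. The condition
is met by the choices below, because $\ell/R=1+O(\min r_k/R)$ wherever the
term in question produces a pole.

For the term $p_2p_3$ of $P$ take $\ell=\max(r_2,r_3)$. The integral
factorizes, and the three terms together give $(L^y/y)^2/2$. Hence
$I_y[P]=1/y+O(y)$.

For the term $p_1q_2q_3$ of $Q$ take $\ell=r_2$. With
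$a(t)=\Gamma(D/2-t)/\Gamma(t)$, the usual convolution formula gives, up to
$O(y)$,
\[
I_y[Q]=\frac1{2S_D}\int\frac{d^Dx}{|x|^{2\Delta}|x-e|^{\Delta}}
=\frac{\Gamma(D/2)}4\,a\Bigl(\frac{D-y}2\Bigr)\,a\Bigl(\frac{D-y}4\Bigr)\,
a\Bigl(\frac{D+3y}4\Bigr).
\]
Expanding in $y$, we obtain
\begin{equation}
I[P]=0,\qquad I[Q]=\frac\chi4,\qquad
\chi=\psi(1)+\psi(D/2)-2\psi(D/4),\label{PQ}
\end{equation}
where $\psi=\Gamma'/\Gamma$. In three dimensions $\chi=2+4\ln2-\pi=1.631$.

\subsection*{RG functions}

The two remaining integrals,
\begin{equation}
A=I[WK],\qquad B=I[K^2],\label{AB}
\end{equation}
do not depend on $N$. Equations (\ref{b0})--(\ref{AB}) give
\begin{align}
\beta&=yg-bg^2+cg^3+O(g^4,yg^3),\label{beta}\\
b&=N-2+\tfrac12C^2,\qquad c=(N-2)\chi C^2+2(N-1)A+B,\label{bc}\\
\Delta_\Phi&=\Delta+\kappa g
-\bigl[(N-1)A+\tfrac14\kappa\chi C^2\bigr]g^2+O(g^3,yg^2).\label{dim}
\end{align}

Finally, let $\Psi_i$ be the lowest scalar of the $i$th copy in a non--trivial
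representation of $O(m)$. Symmetry forbids its mixing with other copies, so
its $\kappa$ is zero. In second order only the edges $(ik)(ik)$ contribute,
and its dimension changes by
\begin{equation}
-(N-1)A_\Psi\,g^2,\qquad
A_\Psi=I\bigl[\,p_1\langle\Psi(x_1)E(x_2)E(x_3)\Psi(\infty)\rangle_c
+\mbox{cyclic}\,\bigr].\label{psi}
\end{equation}

\section{Fixed points and stability}
\label{s3}

For $N\ge2$ and $C\ne0$ we have $b>0$. By the implicit function theorem the
equation $\beta/g=0$ has a unique solution that vanishes with $y$. It obeys
$y=bg-cg^2+O(y^3)$, and at this solution $\beta'=-y+cg^2+O(y^3)$. Combining
this with (\ref{dim}) and (\ref{psi}), we arrive at the main statement.

\vspace{8pt}
\noindent{\bf Result.} {\em Under the assumptions of Sec.~\ref{s2}, for
$N\ge2$, $C\neq0$ and small $y\ne0$ there is exactly one interacting fixed
point with symmetry $O(m)^N$ and equivalent copies next to the decoupled one.
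Up to $O(y^3)$ its coordinate and exponents are
\begin{equation}
\begin{aligned}
g_*&=\frac{2y}{b+\sqrt{b^2-4cy}},\\
\nu^{-1}&=D-\Delta-(N-1)\bigl[g_*-(A+\tfrac14\chi C^2)g_*^2\bigr],\\
\Delta_X&=\Delta-g_*-\bigl[(N-1)A-\tfrac14\chi C^2\bigr]g_*^2,\\
y_*&=-y+cg_*^2,\\
\eta&=\eta_{O(m)}-2(N-1)A_\vp\,g_*^2 ,
\end{aligned}\label{main}
\end{equation}
where $b$ and $c$ are given by (\ref{bc}) and $y_*=\beta'(g_*)$.}
\vspace{8pt}

The line $y=0$ in the $(m,D)$ plane starts at $(4,4)$ and reaches $D=3$ at
$m\approx1.91$ \cite{DHY}. Appendix~B shows that near $(4,4)$ the solution
(\ref{main}) is the mixed fixed point of the $\ve$--expansion. For $m=2$ the
mixed point is the II--tetragonal one. We identify the two at $m=2$, $D=3$ by
continuity in $m$ and $D$. An assumption of this kind underlies any
extrapolation of the $\ve$--series to three dimensions.

For the $3D$ $XY$ model $y<0$. Hence $g_*<0$, and the II--tetragonal point has
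moved to the half--space $u<0$. It has one unstable direction, with the small
exponent $y_*>0$. The second eigenvalue exponent in the plane $v=z$ differs by
$O(y)$ from its Bose value $-0.79$.

The third direction, $v-z$, is generated by the operator of $O(2)$ charge
four. Its dimension at the Bose point is $3.115$ \cite{Liu}. By (\ref{psi})
the corresponding eigenvalue exponent is $-0.115+(N-1)A_4g_*^2$. We have not
evaluated $A_4$, but with the values of $g_*$ found below it would have to
exceed $40$ to reverse the sign. Thus in $3D$ the II--tetragonal point is a
tricritical one. It lies on the boundary of the domain of attraction of the
Bose point.

\section{Critical exponents in three dimensions}
\label{s4}

The input consists of the Monte Carlo values \cite{Has,Dey}
\[
\Delta=1.51128(5),\qquad y=-0.02256(10),\qquad \eta_{XY}=0.03816(2),
\]
the bootstrap value $C=0.830914(32)$ \cite{Chester}, and the integrals
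\begin{equation}
A=0.87\pm0.10,\qquad B=-0.33\pm0.10\label{ABnum}
\end{equation}
estimated in Appendix~A. Table~\ref{T1} shows the outcome of (\ref{main}),
with $\gamma=\nu(2-\eta)$. The first--order entries are obtained with
$g_*=y/b$ and without the terms in $g_*^2$. They do not depend on $A$ and $B$.

\begin{table}[ht]
\caption{The II--tetragonal fixed point in three dimensions.}
\label{T1}
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
 & $N=2$ & $N=3$ & $N=4$\\ \hline
$b$ & 0.3452 & 1.3452 & 2.3452\\
$c$ & 1.41 & 4.28 & 7.14\\
$g_*$ & $-0.0536$ & $-0.01596$ & $-0.00935$\\ \hline
$\nu$, first order & 0.6435 & 0.6569 & 0.6589\\
$\Delta_X$, first order & 1.5766 & 1.5281 & 1.5209\\ \hline
$\nu$ & 0.647(4) & 0.6574(5) & 0.6592(3)\\
$\gamma$ & 1.269(7) & 1.2896(9) & 1.2932(5)\\
$\Delta_X$ & 1.563(14) & 1.5269(12) & 1.5204(5)\\
$y_*$ & 0.027(4) & 0.0236(11) & 0.0232(7)\\ \hline
\end{tabular}
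\end{center}
\end{table}

As the truncation error we take the entire change from first to second order.
It dominates the other errors: the uncertainties in (\ref{ABnum}) shift $\nu$
by about $6\cdot10^{-4}$ for $N=2$ and $5\cdot10^{-5}$ for $N=3$. The effective
expansion parameter $cy/b^2$ equals $-0.27$ for $N=2$ and $-0.05$ for $N=3$.
In a solvable example with $cy/b^2=-0.34$, given in Appendix~B, the true error
is far smaller than the one assigned by this rule.

The exponent $\eta$ has no first--order correction. We have not calculated
$A_\vp$ in $3D$. On the line $y=0$ it equals $\ve/24+O(\ve^2)$ near four
dimensions and vanishes in two (Appendix~B). If we allow $|A_\vp|\le0.1$, about
five times the value of the leading term at $\ve=1/2$, then $\eta=0.0382(6)$
for $N=2$ and $0.0382(1)$ for $N=3$. The effect of this uncertainty on $\gamma$
is negligible.

\begin{table}[ht]
\caption{Estimates of $\nu$. The first three rows are as compiled in
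Ref.~\cite{HS}.}
\label{T2}
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Method & $N=2$ & $N=3$\\ \hline
Four--loop $\ve$--expansion, resummed \cite{MV4} & 0.715(10) & 0.702(10)\\
Bootstrap kink \cite{St} & 0.566(6) & 0.581(6)\\
First order in $1/m$ \cite{HS} & 0.578 & 0.610\\
Equation (\ref{main}) & 0.647(4) & 0.6574(5)\\ \hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{T2} compares these results with earlier ones. The disagreement with
the resummed $\ve$--expansion has a simple explanation. By (\ref{main}) the
difference $\nu-\nu_{XY}$ has the sign of $y$. It is positive near four
dimensions and changes sign when the two fixed points cross. The four--loop
estimates lie above $\nu_{XY}=0.6717$, so they do not reflect the crossing. The
same holds for the three--loop values of $\gamma$ \cite{MV}. In particular,
the specific heat exponent of the II--tetragonal point is positive:
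$\alpha=0.059(11)$ for $N=2$ and $0.0279(14)$ for $N=3$.

The bootstrap kink lies on the correct side of the Bose point, but too far from
it. For $N=3$ its dimension $\Delta_S=3-\nu^{-1}$ is $1.279(20)$ \cite{HS},
whereas we find $1.479(1)$. The shift from the decoupled value would have to be
seven times larger than calculated, although the second--order correction to
that shift is only $3\%$. At $m=2$ the kink therefore does not locate the fixed
point constructed here.

\section{Conclusion}

The exponents of the II--tetragonal fixed point have been expanded to second
order in the specific heat exponent of the $XY$ model. For every $N$ the
quantities $\nu$, $\Delta_X$, and $y_*$ are fixed to this order by four numbers
of that model: $\Delta$, $C$, $A$, and $B$. No resummation of Borel type is
required. We find $\nu=0.647(4)$ for $N=2$ and $\nu=0.6574(5)$ for $N=3$.

For systems described by (\ref{H}) this fixed point limits the region of $XY$
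critical behavior on the side $u<0$. Since $|y|$ and $y_*$ are both below
$0.03$, the flow between the two points is extremely slow. Systems starting
there should display effective exponents lying between the two sets of values.

The accuracy is limited by the third order in $y$, which involves the
five--point function of the energy operator. An evaluation of $A_\vp$ and $A_4$
requires only four--point functions and would complete the second order for
$\eta$ and for the anisotropy exponent.

\appendix
\section{Appendix}

Here we evaluate $A$ and $B$ for $D=3$, $m=2$. To the required order one may
set $\Delta=3/2$.

Parametrize the shape of the triangle by $r_3=\tau$, $r_{1,2}=1\mp\tau s/2$.
The ordering $r_3<r_1<r_2$ and the triangle inequality mean $0<s<1$ and
$\tau<2/(2+s)$. In (\ref{Iy}) the measure is $d^3x=2\pi r_1r_3\,dr_1dr_3$ at
$r_2=1$. By homogeneity,
\begin{equation}
I[h]=\frac12\int_0^1ds\;{\rm f.p.}\!\int_0^{2/(2+s)}d\tau\,\tau^2r_1r_2\,h .
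\label{meas}
\end{equation}
The finite part is unaffected by the change of variable, since the power
divergences have half--integer exponents.

Write $W+K=\tau^{-3}G(\tau,s)$, so that
\begin{equation}
K=\tau^{-3}(G-1)-r_1^{-3}-r_2^{-3}.\label{K}
\end{equation}
In these variables the conformal block of a scalar of dimension $\delta$
\cite{DO} is $G_\delta+O(\tau^{\delta+4})$, where
\[
G_\delta=\tau^\delta\Bigl[1+\frac{\delta\,\tau^2}{8(\delta+1)}
\Bigl(s^2+\frac{\delta^2}{2\delta-1}\Bigr)\Bigr].
\]
The lowest operators in $E\times E$ are the identity, $E$, the stress tensor,
and the first irrelevant scalar $E'$. Accordingly
\begin{equation}
G=1+C^2G_{3/2}+\frac{\Delta^2}{c_T}\,\tau^3\,\frac{3s^2-1}2
+C'^2G_{\Delta'}+G_{\rm rest}.\label{G}
\end{equation}
The coefficient of the stress tensor follows from the Ward identity. Here
$c_T=1.888$ is the central charge in units of that of one free real scalar
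\cite{Chester}. We use $\Delta'=3.79$ \cite{Liu} and $C'=1.27(1)$. The latter
is a preliminary value extracted from the data of Ref.~\cite{Liu} and reported
in Eq.~(2.10) of Ref.~\cite{Dey}.

The next operators have dimensions near $4.8$, $4.6$, and $5.0$ for spins $0$,
$2$, and $4$ \cite{Dey}. We approximate everything omitted from (\ref{G}) by
\[
G_{\rm rest}=\tau^p(t_0+t_1s^2+t_2s^4),\qquad p=5\mbox{ or }6,
\]
and determine the $t_k$ from crossing symmetry, in the spirit of the truncated
bootstrap \cite{Gl}. Since $W+K$ is symmetric, its derivatives with respect to
$r_1$ and $r_3$ coincide at $r_1=r_3$. In terms of $G$ this reads
\begin{equation}
\Bigl[\frac{3+s}{2+s}\,\tau\partial_\tau+(1-s)\partial_s-3\Bigr]G=0
\qquad\mbox{at }\tau=\frac2{2+s}.\label{cross}
\end{equation}
We impose (\ref{cross}) at $s=0,\frac12,1$. The four explicit terms of
(\ref{G}) contribute $2.030$, $-0.842$, and $-2.037$ at these points. Hence
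\begin{align*}
(\tfrac32p-3)\,t_0&=-2.030,\\
(\tfrac45)^p\sum_{k=0}^24^{-k}(\tfrac75p-3+2k)\,t_k&=0.842,\\
(\tfrac23)^p(\tfrac43p-3)(t_0+t_1+t_2)&=2.037 .
\end{align*}

The integrals (\ref{meas}) are taken by expanding in $\tau^2s^2/4\le1/9$, after
which the integrands are sums of powers. The last two terms of (\ref{K})
contribute $-0.378$ to $A$. The operator $E$, the stress tensor, and $E'$
contribute $0.074$, $-0.059$, and $1.148$. The sum is $0.785$, to which the
contribution $A_{\rm rest}$ of $G_{\rm rest}$ must be added. For $B$ we write
$K=C^2\tau^{-3/2}+\tilde K$, which gives
\[
B=-0.057+B_1+B_2,\qquad B_1=2C^2I[\tau^{-3/2}\tilde K],\qquad
B_2=I[\tilde K^2].
\]
The results are
\begin{center}
\begin{tabular}{|c|ccc|cc|ccc|}\hline
$p$ & $t_0$ & $t_1$ & $t_2$ & $A_{\rm rest}$ & $A$ & $B_1$ & $B_2$ & $B$\\
\hline
5 & $-0.45$ & 2.04 & 2.63 & 0.10 & 0.89 & $-0.39$ & 0.13 & $-0.32$\\
6 & $-0.34$ & 1.67 & 3.30 & 0.06 & 0.84 & $-0.40$ & 0.12 & $-0.34$\\ \hline
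\end{tabular}
\end{center}
In both cases $G_{\rm rest}$ has positive coefficients in Legendre polynomials
of $s$, as expected for a sum over states of positive norm. This property was
not imposed. In (\ref{ABnum}) we have taken the mean of the two rows. Both
integrals are assigned an error equal to the whole of $A_{\rm rest}$ at $p=5$.

\section{Appendix}

We test (\ref{beta})--(\ref{main}) in four situations where the answer is known
independently.

\vspace{6pt}
{\em 1. Two loops near four dimensions.} Let $M=mN$. The standard RG functions
of the $mn$--component model \cite{PV,OS}, with derivatives taken with respect
to $\ln\mu=-\ln L$, are
\begin{align*}
\beta_u/u={}&-2\ve+(M+8)u+2(m+2)v-3(3M+14)u^2-(m+2)(22uv+5v^2),\\
\beta_v/v={}&-2\ve+(m+8)v+12u-3(3m+14)v^2-2(11m+58)uv-(5M+82)u^2,\\
\gamma_S={}&(M+2)u+(m+2)v-\tfrac52(M+2)u^2-\tfrac52(m+2)(2uv+v^2),\\
\gamma_X={}&2u+(m+2)v-\tfrac12(M+10)u^2-\tfrac52(m+2)(2uv+v^2),\\
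\eta={}&\tfrac12\bigl[(M+2)u^2+(m+2)(2uv+v^2)\bigr]
-\tfrac18\bigl[(M+2)(M+8)u^3\\
&+3(m+2)(M+8)u^2v+(m+2)(m+8)(3uv^2+v^3)\bigr],
\end{align*}
where $\Delta_{S,X}=D-2+\gamma_{S,X}$. For $m=2$ the functions $\beta_u$,
$\beta_v$, and $\eta$ agree, after a change of normalization, with those of
Ref.~\cite{MV} at $v=z$.

Put $w=u+v$, and let $\beta_0$, $\gamma_0$, $\eta_0$ be the functions of the
$O(m)$ model. Then
\begin{align*}
\beta_w&=\beta_0(w)+m(N-1)(1-5w)u^2+O(u^3),\\
\beta_u/u&=-2\ve+2\gamma_0(w)+\bigl[m(N-2)+4-12(m+2)w\bigr]u-(9M-17m+8)u^2,\\
\gamma_\Phi&=\gamma_0(w)+\kappa m(u-2u^2)-\tfrac12m(N-1)u^2,\\
\eta&=\eta_0(w)+m(N-1)\bigl[\tfrac12-\tfrac38(m+2)w\bigr]u^2+O(u^3).
\end{align*}
Let $w_0$ be the non--trivial zero of $\beta_0$ and $\omega=\beta_0'(w_0)$, so
that $y=2\ve-2\gamma_0(w_0)$. At the mixed point
\[
w-w_0=-m(N-1)(1-5w_0)\,u^2/\omega+O(u^3).
\]
With $g=mu$ the equation $\beta_u/u=0$ takes the form $y=bg-cg^2$, and
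\begin{gather*}
b=N-2+\frac4m\bigl[1-3(m+2)w_0\bigr],\qquad
c=2(N-1)A+\frac{8m(N-2)+8}{m^2},\\
\Delta_\Phi=\Delta+\kappa g-\Bigl[(N-1)A+\frac{2\kappa}m\Bigr]g^2,\qquad
A=\frac{(m+2)(1-5w_0)^2}{m\,\omega}+\frac1{2m}.
\end{gather*}
The line $y=0$ is $m=4-8\ve+O(\ve^2)$. On it, up to $O(\ve)$,
\[
c-2(N-1)A=2(N-2)+\tfrac12,\qquad 2\kappa/m=\tfrac12\kappa .
\]

These values must follow from Sec.~\ref{s2} with free--field input. At $D=m=4$
we have $C^2=2$, $\chi=1$, and $K=q_1q_2+q_2q_3+q_3q_1$. Therefore $K^2=P+2Q$,
and (\ref{PQ}) gives $B=\frac12$. Equations (\ref{bc}) and (\ref{dim}) then
reproduce both expressions exactly.

On the same line $w_0=\ve/6+O(\ve^2)$ and
$\omega=2\ve(1-\frac{13}{12}\ve)+O(\ve^3)$. The formulas above also yield
\begin{equation}
A=\frac3{4\ve}+\frac3{16}+O(\ve),\qquad A_\vp=\frac\ve{24}+O(\ve^2).
\label{Aeps}
\end{equation}

\vspace{6pt}
{\em 2. Two dimensions.} At $D=2$ the condition $y=0$ selects the Ising model,
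where $C=0$. For the points $0$, $x=re^{i\theta}$, $1$ of the complex plane,
\[
W+K=\Bigl|\frac1x+\frac1{1-x}-1\Bigr|^2,\qquad
K=-\frac{4\sin^2\theta}{|1-x|^2}.
\]
The angular averages of $K$ and $K^2$ are $-2$ and $6$ for $r<1$, and $-2/r^2$
and $6/r^4$ for $r>1$. Hence
\[
A=\frac1{4\pi}\,{\rm f.p.}\!\int d^2x\,\frac K{r^2}=-\frac12,\qquad
B=\frac1{12\pi}\int d^2x\,K^2=1 ,
\]
and (\ref{bc}) gives $b=-c=N-2$. For $N=2$ the $\beta$--function vanishes to
this order, and (\ref{dim}) gives $\Delta_S\Delta_X=1+O(g^3)$. Both are exact
properties of the Ashkin--Teller critical line \cite{KB}. Along that line
$\eta=1/4$, whence $A_\vp=0$.

If the term of order $\ve$ in the first formula (\ref{Aeps}) is fitted to
$A=-\frac12$ at $D=2$, one obtains $A\approx0.97$ at $D=3$. This rough
interpolation is compatible with (\ref{ABnum}).

\vspace{6pt}
{\em 3. Large $N$.} As $N\to\infty$ we have $Ng_*\to y$, and (\ref{main}) gives
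$\nu^{-1}\to\Delta$. This is the known Fisher renormalization
$\nu\to\nu/(1-\alpha)$ \cite{Emery}.

\vspace{6pt}
{\em 4. Size of the truncation error.} In one loop the mixed point is known for
any $y/\ve$. Take $m=5$, $N=2$, and measure exponents and $g$ in units of
$2\ve$. Then $y=-\frac1{13}$, $b=\frac45$, $A=\frac75$, $c=\frac{14}5$, and the
terms with $\chi$ and $B$ are of higher order in $\ve$. The parameter
$cy/b^2=-0.34$ is larger in magnitude than in any column of Table~\ref{T1}. The
full one--loop solution has $\gamma_S=\frac5{11}$, $\gamma_X=\frac{20}{33}$,
and $\gamma_0=\frac7{13}$. The comparison is as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
 & first order & Eq.~(\ref{main}) & all orders in $y$\\ \hline
$\Delta_S-\Delta$ & $-0.0962$ & $-0.0840$ & $-0.0839$\\
$\Delta_X-\Delta$ & $0.0962$ & $0.0679$ & $0.0676$\\ \hline
\end{tabular}
\end{center}

\end{document}
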